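\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\vp}{\varphi}
\newcommand{\sC}{\mathsf C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\prox}{\operatorname{prox}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\NSGD}{\textsf{Norm-SGD}}
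\newcommand{\ANSGD}{\textsf{ANorm-SGD}}

\title{An Annealed Normal Map-Based Stochastic Gradient Method:\\ Global Guarantees and Identification for Nonconvex Regularizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The normal map-based proximal stochastic gradient method (\NSGD) identifies the structure induced by a convex regularizer. For nonconvex structures, such as quantization grids, codebooks, or exact sparsity, stationarity and identification say little: every point of a grid is stationary. What matters is the quality of the point that is identified. We prove a global guarantee for a variant of \NSGD{} that anneals the proximal parameter and dithers the proximal step. The loss may be nonconvex, and the regularizer may be any block-separable function that is lower semicontinuous and bounded on a compact domain. After polynomially many stochastic gradients, the last iterate is in expectation as good as any prescribed point of the convexified problem, up to an explicit price determined by restricted eigenvalues of the Hessian. For every convex quadratic on a uniform grid, this price is within a factor $1+\log d$ of the worst relaxation gap for its Hessian, so no algorithm admits a much better bound. For quadratic losses, the method is a straight-through scheme of the type used in quantization-aware training, and our bound appears to be the first for such a scheme that improves on independent rounding. We also establish finite-time identification. The proof combines a merit function with a Gaussian integration-by-parts argument, and it yields a spectral form of the Shapley--Folkman--Starr estimate.
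\end{abstract}

\section{Introduction}

This paper studies stochastic gradient methods for the composite problem
\begin{equation}\label{eq:P}
\min_{x\in\R^d}\ \psi(x):=f(x)+\vp(x),\qquad \vp(x)=\sum_{b=1}^B\vp_b(x_b),
\end{equation}
where $x=(x_1,\dots,x_B)$ is a partition into blocks, $f$ is smooth, and each $\vp_b$ may take the value $+\infty$. Neither $f$ nor $\vp$ is assumed to be convex.

Problem \eqref{eq:P} models the training of structured models. Indicator functions of finite sets describe scalar and vector quantization. Indicator functions of unions of subspaces describe $N{:}M$ sparsity, and the $\ell_0$ penalty describes subset selection. For convex $\vp$, Qiu, Jiang, and Milzarek \cite{QJM} proposed the method \NSGD,
\begin{equation}\label{eq:norm}
x^k=\prox_{\lambda\vp}(z^k),\qquad z^{k+1}=z^k-\alpha_k\bigl(g^k+\lambda^{-1}(z^k-x^k)\bigr),
\end{equation}
where $g^k$ is a stochastic gradient of $f$ at $x^k$ and $\prox_{\lambda\vp}(z):=\arg\min_x\{\vp(x)+\frac1{2\lambda}\|x-z\|^2\}$. It is a stochastic iteration for Robinson's normal map \cite{Rob}. Under definability and nondegeneracy assumptions, it converges and identifies the active manifold without variance reduction.

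We write $X:=\operatorname{dom}\vp$ and $\cC:=\operatorname{conv}X$. Throughout, $\varepsilon\in(0,1)$ is the target accuracy and $K\ge\max\{d,1/\varepsilon,20\}$ is a common bound on the data:
\begin{enumerate}[label=(H.\arabic*),leftmargin=3.2em]
\item Each $\vp_b$ is proper and lower semicontinuous, $X$ is compact, and $\|x\|\le K$ and $|\vp(x)|\le K$ on $X$.
\item $f$ is $C^2$ on a neighborhood of $\cC$. On $\cC$ we have $\|\nabla f\|\le K$ and $\|\nabla^2f\|\le K$, and $\nabla^2 f$ is $K$-Lipschitz.
\end{enumerate}
The stochastic oracle is unbiased and bounded:
\begin{enumerate}[label=(S.\arabic*),leftmargin=3.2em]
\item At a query point $y^k\in\cC$, the oracle returns $g^k$ with $\|g^k\|\le K$. Given $y^k$ and everything generated before the query, $g^k$ has mean $\nabla f(y^k)$.
\end{enumerate}

For nonconvex $\vp$, the iteration \eqref{eq:norm} is already used in practice under other names. If $\vp$ is the indicator of a grid and $\lambda=\infty$, it is BinaryConnect \cite{BC}, the basic instance of the straight-through estimator \cite{STE}. The term $\lambda^{-1}(z^k-x^k)$ was introduced for $N{:}M$ sparsity by Zhou et al.\ \cite{Zhou} and as ``oscillation dampening'' by Nagel et al.\ \cite{Nagel22}. Tabesh et al.\ \cite{CAGE} increase $\lambda^{-1}$ linearly during training and report substantial gains in low-bit language models.

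The available theory does not explain why such methods should be better than rounding. Stationarity cannot do so. On a grid of spacing $\Delta$, every grid point $x$ gives a fixed point $z=x-\lambda\nabla f(x)$ of the noiseless iteration as soon as $\lambda\|\nabla f(x)\|_\infty<\Delta/2$. Li et al.\ \cite{Li17} bound the loss of the averaged latent weights up to an error floor proportional to $\Delta$. Dockhorn et al.\ \cite{Dock} and Jin et al.\ \cite{PARQ} obtain rates for convex losses and convex regularizers. Tabesh et al.\ \cite{CAGE} prove stationarity for a Lipschitz surrogate of the quantizer. Counathe et al.\ \cite{QUASAR} bound the final loss by the reconstruction error of the quantizer, and Eamaz \cite{Eamaz} bounds the average excess loss of a quantized last layer by a multiple of $\Delta^2$. To our knowledge, none of these bounds captures cancellation between the rounding errors of different coordinates.

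Our goal is a guarantee for the objective value that does capture this cancellation. We make two changes to \eqref{eq:norm}: the parameter $s=\lambda^{-1}$ grows linearly, and the proximal step is dithered.

\medskip\noindent
\fbox{\begin{minipage}{0.97\textwidth}
\textbf{Annealed normal map-based proximal stochastic gradient method (\ANSGD)}\\[1mm]
Choose $z^0\in\R^d$, $n\in\mathbb N$, $\alpha,\tau>0$, and $0<s_0<\dots<s_n$.\\[1mm]
\textbf{For} $k=0,\dots,n$ \textbf{do:} draw an independent $\zeta^k\sim\mathcal N(0,I)$, obtain $g^k\approx\nabla f(y^k)$, and set
\[
x^k\in\prox_{\vp/s_k}(z^k+\tau\zeta^k),\qquad z^{k+1}=z^k-\alpha\bigl(g^k+s_k(z^k-x^k)\bigr).
\]
\textbf{Output} the last iterate $x^n\in X$.
\end{minipage}}
\medskip

Let $\cF_k$ be generated by everything that precedes $\zeta^k$, and put $\E_k:=\E[\,\cdot\,|\cF_k]$ and $p^k:=\E_k[x^k]$. The query points and parameters are chosen as follows.
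\begin{enumerate}[label=(S.\arabic*),leftmargin=3.2em,start=2]
\item One of the following two rules is used throughout.
\begin{enumerate}[label=(\alph*)]
\item \emph{Straight-through queries:} $y^k=x^k$. In this case we require $\|\nabla^2f(p)-\nabla^2f(p')\|\le n^{-1/2}$ on $\cC$, which holds for every quadratic $f$.
\item \emph{Averaged queries:} $y^k=p^k$, or $y^k$ is the average of $n$ further conditionally independent copies of $x^k$. No additional condition on $f$ is needed.
\end{enumerate}
\item With $\delta:=K^{-5}$, $S:=K^4$, and a sufficiently large absolute constant $c_0$,
\begin{gather*}
0<\tau\le K^{-20},\qquad n\ge\tau^{-c_0},\qquad \alpha=n^{-4/7},\qquad \|z^0\|\le1/\tau,\\
s_0=2\delta,\qquad \eta=(S-s_0)/n,\qquad s_k=s_0+k\eta.
\end{gather*}
\end{enumerate}
The method stores $O(d)$ numbers and uses no Hessian information. For $\tau=K^{-20}$, the number of iterations is polynomial in $K$. Our contributions are the following.

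\begin{itemize}[leftmargin=15pt]
\item \emph{(Global guarantee)} Let $\breve\vp$ be the convex envelope of $\vp$. For any $w\in\cC$, a warm start at $w$ gives
\[
\E[\psi(x^n)]\le f(w)+\breve\vp(w)+\cR+\varepsilon,
\]
where the price $\cR$ is defined in Section~\ref{sec:price}. If $f$ is convex, the bound holds for the best $w$ and from every start (Theorem~\ref{thm:main}). On a grid with spacing $\Delta$,
\begin{equation}\label{eq:gridprice}
\cR\le\frac{\Delta^2}{8}\sum_{j=1}^d\sigma_j,\qquad \sigma_j=\max_{p\in\cC}\ \max_{|\cI|=j}\ \bigl[\lambda_{\min}\bigl(\nabla^2f(p)_{\cI\cI}\bigr)\bigr]_+ .
\end{equation}
\item \emph{(Near-optimality)} For every positive semidefinite Hessian and every uniform grid, the bound \eqref{eq:gridprice} is within a factor $1+\log d$ of the worst gap between the discrete problem and its relaxation (Proposition~\ref{prop:lower}).
\item \emph{(Identification)} At most iterations, the number of undecided blocks is at most the number of Hessian eigenvalues that are at least $s_k-\delta$. For finite $X$, the iterates freeze with high probability (Theorem~\ref{thm:ident}).
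\item \emph{(Spectral Shapley--Folkman estimate)} The rank in the classical estimate can be replaced by a sum of restricted eigenvalues, even if $f$ is nonconvex and its Hessian has full rank (Corollary~\ref{cor:SF}).
\end{itemize}
For a first illustration, take $X=\{0,1\}^d$, $w=0.4\cdot\mathbf 1$, and $f(x)=\frac12\ip{\mathbf 1}{x-w}^2$. Rounding $w$ to the nearest point costs $0.08\,d^2$, and independent unbiased rounding costs $0.12\,d$. The guarantee for \ANSGD{} is $\frac18+\varepsilon$.

\subsection{Designing \ANSGD}
We first describe the mechanism informally. When $z^k$ is close to a discontinuity of the proximal map, $x^k$ oscillates between several points. The method then represents a probability measure $\mu$ on $X$, and we will see that it approximately decreases
\[
f(\bar\mu)+\int\vp\,d\mu+\frac s2\Var(\mu),\qquad \bar\mu:=\int x\,d\mu,\quad \Var(\mu):=\int\|x-\bar\mu\|^2\,d\mu.
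\]
For $s=0$, this is the convexified problem. For large $s$, it is an upper bound on $\int\psi\,d\mu$. Raising $s$ by $ds$ costs $\frac12\Var(\mu)\,ds$, so we have to bound the variance along the way.

The variance term is concave in $\mu$. Several blocks can therefore oscillate in a stable way only if $f$ has curvature at least $s$ on the span of their directions of oscillation. This is a strong restriction when many blocks are involved. The dither serves two purposes: it makes the mean dynamics smooth, and its own noise drives the iterates out of unstable configurations.

\subsection{A measure of nonconvexity}\label{sec:price}
Let $s>0$. A probability measure on $\operatorname{dom}\vp_b$ is \emph{$s$-efficient} if it minimizes $\int\vp_b\,d\mu+\frac s2\Var(\mu)$ among all probability measures on $\operatorname{dom}\vp_b$ with the same mean. By compactness and lower semicontinuity, such a measure exists for every mean in $\operatorname{conv}\operatorname{dom}\vp_b$. We set
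\[
r_b(s)^2:=\sup\{\Var(\mu):\mu\text{ is $s$-efficient for }\vp_b\}.
\]
Adding the optimality inequalities for two values of $s$ shows that $r_b$ is non-increasing. If $\vp_b$ is convex, then $r_b=0$. If $\vp_b$ is an indicator function, then $r_b$ is constant and equals the measure of nonconvexity of Cassels \cite{Cassels}. In particular, $r_b\le\Delta/2$ for a finite subset of $\R$ with gaps at most $\Delta$. Similarly, the convex envelope is $\breve\vp(w)=\min\{\int\vp\,d\mu:\bar\mu=w\}$.

\begin{definition}[Stiff sets and price]\label{def:price}
A set $\cI\subseteq\{1,\dots,B\}$ is \emph{$s$-stiff at $p\in\cC$} if there are unit vectors $v_b$, $b\in\cI$, with $v_b$ supported on block $b$, such that
\[
\ip{v}{\nabla^2f(p)v}\ge s\|v\|^2\qquad\text{for all }v\in\operatorname{span}\{v_b:b\in\cI\}.
\]
The empty set is always stiff. We define
\[
\nu(s):=\max\Bigl\{\sum_{b\in\cI}r_b(s)^2:\ \cI\text{ is $s$-stiff at some }p\in\cC\Bigr\},\qquad \cR:=\frac12\int_0^\infty\nu(s)\,ds.
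\]
\end{definition}

The function $\nu$ is non-increasing, is bounded by $K^2$, and vanishes for $s>K$. Let $\sigma_j$ be the largest $s\ge0$ for which some set of $j$ blocks is $s$-stiff at some point, with $\sigma_j=0$ if there is no such $s$. For scalar blocks, this agrees with \eqref{eq:gridprice}. Subsets of stiff sets are stiff, so
\begin{equation}\label{eq:Rsigma}
r_b(s)\le r(s)\ \text{ for all }b,s\qquad\Longrightarrow\qquad \cR\le\frac12\sum_{j=1}^B\int_0^{\sigma_j}r(s)^2\,ds.
\end{equation}
By the Courant--Fischer theorem, $\sigma_j\le\max_{p\in\cC}[\lambda_j(\nabla^2f(p))]_+$, where $\lambda_j$ is the $j$th largest eigenvalue. It can be much smaller than this.

\subsection{Further background}
\emph{Identification.} For convex $\vp$, identification by dual averaging \cite{Xiao} was established in \cite{LW,DR}. Qiu et al.\ \cite{QMMZ} recently proved asymptotic avoidance of active strict saddles for \NSGD. These results do not bound the value of the limit for nonconvex problems.

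\emph{Relaxation gaps.} The Shapley--Folkman--Starr theorem \cite{Starr} leads to gap estimates for separable problems with a low-dimensional coupling \cite{AE,Bonnans,Askari}, and there are algorithms that attain them \cite{Bonnans,DT}. These estimates grow with the dimension of the coupling. Gradually increasing a concave penalty is a classical heuristic \cite{BZ} that is also used for rounding \cite{Nagel20,Ichikawa}. We are not aware of a previous bound of the form \eqref{eq:gridprice} for it.

\emph{Rounding explicit quadratics.} The closest quantitative results concern an explicitly given convex quadratic. Larsen \cite{Larsen} uses eigendecompositions to find colorings within $O(\sqrt{\log d})$ of the hereditary $\ell_2$-discrepancy, which is the same logarithmic loss as in Proposition~\ref{prop:lower} after squaring. The lower bound in that proposition is a form of the spectral lower bound in discrepancy theory; see \cite{NT}. Sequential rounding (GPTQ or LDLQ) \cite{GPTQ,QuIP} and the random walk of \cite{Disc} also exploit the spectrum. Thus bounds of this quality were known in that special case. What is new here is the extension to nonconvex $f$ and general $\vp$, and the fact that a single-loop stochastic gradient iteration attains the bound.

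\emph{Techniques.} Our merit function is a smoothed version of the one in \cite{OM,QJM}. Gaussian smoothing of a maximum is standard in online learning \cite{ALST}. Comparing an exponential instability with a localization bound follows the literature on escaping saddle points \cite{Dan,JinS}. We use a correlation with the dither in place of an assumption on the gradient noise.

\section{Preliminaries and basic properties}
From now on, (H.1)--(H.2) and (S.1)--(S.3) are in force. The symbol $\sC$ denotes a positive number that may change from line to line and is at most $\tau^{-c}$ for an absolute constant $c$ that does not depend on $c_0$. In particular, $\sC$ does not depend on $n$, and it absorbs absolute constants and powers of $K$. We take $c_0$ large enough that $\alpha S\le1$, that $\eta\le\delta$, and that the finitely many further smallness conditions of the form $\sC n^{-a}\le1$ used below hold.

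\subsection{Preparatory lemmas}
For $s\in[s_0,S]$, define
\[
u_s(y):=\max_{x\in X}\Bigl\{\ip yx-\tfrac12\|x\|^2-\vp(x)/s\Bigr\},\qquad U_s(z):=\E[u_s(z+\tau\zeta)],\quad\zeta\sim\mathcal N(0,I).
\]
The function $u_s$ is convex and $K$-Lipschitz. The maximizers are the elements of $\prox_{\vp/s}(y)$, and they are subgradients of $u_s$ at $y$. Hence $x=\prox_{\vp/s}(z+\tau\zeta)$ is almost surely unique. We write
\[
P=P_s(z):=\E[x]\in\cC,\qquad V_b:=\E\|x_b-P_b\|^2,\qquad V:=\sum_bV_b\le K^2,
\]
and we omit the arguments $(z,s)$ when they are clear. The proofs of the three lemmas in this section are given in Appendix~\ref{app}.

\begin{lemma}[Smoothed proximal map]\label{lem:prox}
Let $s\in[s_0,S]$ and $z\in\R^d$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $P=\nabla U_s(z)$. The Jacobian $J:=\nabla P=\tau^{-1}\E[x\zeta^\top]$ is block diagonal with blocks $J_b$, and $0\preceq J\preceq K\tau^{-1}I$. Both $P$ and $J$ are $\sC$-Lipschitz in $(z,s)$. Moreover, $\E\ip{\zeta_b}{x_b}\ge0$ and $\E\ip\zeta x\le K^{3/2}$.
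\item $V_b\le\pi K^2\tau\|J_b\|$.
\item $V_b\le r_b(s-\delta)^2+2s\tau\delta^{-1}\,\E\ip{\zeta_b}{x_b}$.
\end{enumerate}
\end{lemma}

The \emph{smoothed normal map} and its Jacobian are
\begin{equation}\label{eq:F}
F_s(z):=\nabla f(P)+s(z-P),\qquad \nabla F_s(z)=sI+AJ,\qquad A:=\nabla^2f(P)-sI.
\end{equation}
On $\{\|z\|\le1/\tau\}\times[s_0,S]$, the maps $F$, $A$, $J$, and $\nabla F$ are bounded by $\sC$ and are $\sC$-Lipschitz in $(z,s)$. A subscript $k$ means evaluation at $(z^k,s_k)$. For example, $F_k=F_{s_k}(z^k)$, $V_k=\E_k\|x^k-p^k\|^2$, and $P_k=p^k$. Put $M_k:=A_k$ under (S.2)(a) and $M_k:=-s_kI$ under (S.2)(b).

\begin{lemma}[Iterate and error bounds]\label{lem:err}
We have $\|z^k\|\le1/\tau$ and $z^{k+1}=z^k-\alpha(F_k+e^k)$, where, with $\beta:=K^2n^{-1/2}$,
\[
\|e^k\|\le\sC,\qquad \|\E_k[e^k]\|\le\beta,\qquad \bigl\|\E_k[e^k(\zeta^k)^\top]-\tau M_kJ_k\bigr\|\le\beta.
\]
\end{lemma}

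\subsection{Bounding the relaxed objective}
The smoothed relaxed objective is
\[
\Psi_s(z):=f(P)+s\Bigl[\ip zP-U_s(z)-\tfrac12\|P\|^2\Bigr].
\]

\begin{lemma}\label{lem:Psi}
Let $s\in[s_0,S]$ and $\|z\|\le1/\tau$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Psi_s(z)=f(P)+\E[\vp(x)]+\frac s2V-s\tau\,\E\ip\zeta x$ and $\nabla\Psi_s(z)=JF_s(z)$.
\item For every $w\in\cC$, $\ \Psi_s(z)\le f(P)+\breve\vp(w)+s\ip{z-P}{P-w}+2sK^2$.
\item If $s+\eta\le S$, then $\Psi_{s+\eta}(z)\le\Psi_s(z)+\frac\eta2V+\sC\eta\|F_s(z)\|+\sC\eta^2$, where $V$ is evaluated at $(z,s)$.
\end{enumerate}
\end{lemma}

\subsection{Merit function and approximate descent}
\begin{definition}[Merit function]
We set $H_s(z):=\Psi_s(z)+\frac\xi2\|F_s(z)\|^2$ with $\xi:=\tau^3$.
\end{definition}
Since $\|F_k\|\le3K^4/\tau$, we have
\begin{equation}\label{eq:HPsi}
\Psi_k\le H_k\le\Psi_k+K^{-11}.
\end{equation}

\begin{proposition}[Approximate descent]\label{prop:descent}
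For $0\le k<n$,
\begin{equation}\label{eq:descent}
\E_k[H_{k+1}]\le H_k-\frac{\xi\delta}2\alpha\|F_k\|^2+\frac\eta2V_k+\sC\alpha^2.
\end{equation}
Consequently,
\begin{equation}\label{eq:sumF}
\alpha\sum_{k<n}\E\|F_k\|^2\le\sC.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:Psi}(a) and \eqref{eq:F}, $\nabla H=JF+\xi(sI+JA)F$. Young's inequality gives
\[
\xi|\ip{JF}{AF}|\le\ip F{JF}+\tfrac14\xi^2\|J\|\|A\|^2\|F\|^2.
\]
Since $\|A\|\le2K^4$, we have $\frac14\xi\|J\|\|A\|^2\le\tau^2K^9\le\delta$. Together with $s\ge2\delta$, this yields
\begin{equation}\label{eq:angle}
\ip{\nabla H}F\ge\xi\delta\|F\|^2,\qquad\|\nabla H\|\le\sC\|F\|.
\end{equation}
We first change $s$ and then $z$. Lemma~\ref{lem:Psi}(c) and the Lipschitz continuity of $F$ in $s$ give
\[
H_{s_{k+1}}(z^k)\le H_k+\tfrac\eta2V_k+\sC\eta\|F_k\|+\sC\eta^2.
\]
The gradient $\nabla H$ is $\sC$-Lipschitz in $(z,s)$, and $\|z^{k+1}-z^k\|\le\sC\alpha$. Hence, by Lemma~\ref{lem:err} and \eqref{eq:angle},
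\begin{align*}
\E_k[H_{k+1}]&\le H_{s_{k+1}}(z^k)-\alpha\ip{\nabla H_{s_k}(z^k)}{F_k+\E_k[e^k]}+\sC\alpha\eta+\sC\alpha^2\\
&\le H_k+\tfrac\eta2V_k-\xi\delta\alpha\|F_k\|^2+\sC(\eta+\alpha\beta)\|F_k\|+\sC\alpha^2.
\end{align*}
Here we used $\eta\le\sC\alpha$. Since $\eta+\alpha\beta\le\sC\alpha^{3/2}$, another application of Young's inequality proves \eqref{eq:descent}. Finally, $|H_n-H_0|\le\sC$, $\eta\sum_{k<n}V_k\le SK^2$, and $n\alpha^2\le1$. Summing \eqref{eq:descent} gives \eqref{eq:sumF}.
\end{proof}

\section{Stability and the global guarantee}
By \eqref{eq:descent}, it remains to bound the accumulated variance $\frac\eta2\sum_k\E[V_k]$. The matrix $\nabla F=sI+AJ$ has the same eigenvalues as the symmetric matrix $sI+J^{1/2}AJ^{1/2}$, so its eigenvalues are real. We call iteration $k$ \emph{unstable} on the event
\[
\cU_k:=\{\nabla F_k\text{ has an eigenvalue}\le-1\}\in\cF_k.
\]
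We show that the variance is small at stable iterations and that unstable iterations are rare.

\subsection{Variance at stable iterations}
Call block $b$ \emph{undecided} at iteration $k$ if $\E_k\|x_b^k-p_b^k\|^2\ge K^{-7}$, and let $\cI_k$ be the set of undecided blocks.

\begin{lemma}\label{lem:stable}
Outside $\cU_k$, the set $\cI_k$ is $(s_k-\delta)$-stiff at $p^k$, and $V_k\le\nu(s_k-\delta)+2K^{-6}$.
\end{lemma}

\begin{proof}
We omit the index $k$. For $b\in\cI$, let $v_b$ be a unit eigenvector of $J_b$ for its largest eigenvalue, extended by zero to the other blocks. By Lemma~\ref{lem:prox}(b), this eigenvalue is at least $K^{-9}/(\pi\tau)\ge K^{11}/\pi$. Thus every $v\in\operatorname{span}\{v_b:b\in\cI\}$ can be written as $v=J^{1/2}y$ with $\|y\|^2\le\pi K^{-11}\|v\|^2$. Stability gives
\[
\ip v{Av}=\ip y{J^{1/2}AJ^{1/2}y}\ge-(s+1)\|y\|^2\ge-2\pi K^{-7}\|v\|^2\ge-\delta\|v\|^2.
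\]
This is the asserted stiffness. We now use Lemma~\ref{lem:prox}(c) for the blocks in $\cI$ and $V_b<K^{-7}$ for the others:
\[
V\le\sum_{b\in\cI}r_b(s-\delta)^2+2S\tau\delta^{-1}K^{3/2}+BK^{-7}\le\nu(s-\delta)+2K^{-6}.\qedhere
\]
\end{proof}

\subsection{Unstable iterations are rare}
\begin{proposition}\label{prop:rare}
It holds that $\frac1n\sum_{k<n}\Prob(\cU_k)\le\sC n^{-1/8}$.
\end{proposition}

\begin{proof}
We work with time windows of length $m:=\lceil2\alpha^{-1}\log n\rceil\le3\alpha^{-1}\log n$. For $k\le n-m$, put $h^j:=z^{k+j}-z^k$ and $D_k:=\max_{j\le m}\E_k\|h^j\|^2$.

\medskip\noindent\textbf{Step 1:} \emph{The iterates move little in an average window.}
Split $e^{k+i}$ into its conditional mean and a martingale difference. Lemma~\ref{lem:err} gives
\[
D_k\le3\alpha^2m\sum_{i<m}\E_k\|F_{k+i}\|^2+\sC\alpha^2m+3\alpha^2m^2\beta^2.
\]
Each index belongs to at most $m$ windows. By \eqref{eq:sumF},
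\begin{equation}\label{eq:sumD}
\sum_{k\le n-m}\E[D_k]\le\sC\alpha m^2+\sC n\alpha^2m\le\sC n^{4/7}\log^2n.
\end{equation}

\noindent\textbf{Step 2:} \emph{Linearization along an unstable direction.}
Fix $k\le n-m$ and work on $\cU_k$. There are $\cF_k$-measurable $\gamma\in[1,\sC]$ and $\ell$ with
\[
\|\ell\|=1,\qquad (\nabla F_k)^\top\ell=(s_kI+J_kA_k)\ell=-\gamma\ell.
\]
We may assume $\alpha\gamma\le1$. Put $q:=(1+\alpha\gamma)^{-1}$. Then
\[
q^m\le e^{-\alpha m/2}\le1/n,\qquad \alpha\sum_{j<m}q^{j+1}\le1.
\]
By Taylor's formula, $F_{k+j}=F_k+\nabla F_kh^j+\varrho^j$ with $\|\varrho^j\|\le\sC(\|h^j\|^2+m\eta)$. Hence
\[
\ip\ell{h^{j+1}}=(1+\alpha\gamma)\ip\ell{h^j}-\alpha\ip\ell{F_k+\varrho^j+e^{k+j}}.
\]
Multiplying by $q^{j+1}$ and summing, we obtain
\begin{equation}\label{eq:disc}
\alpha\sum_{j<m}q^{j+1}\ip\ell{e^{k+j}}=-q^m\ip\ell{h^m}-\alpha\sum_{j<m}q^{j+1}\ip\ell{F_k+\varrho^j}.
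\end{equation}

\noindent\textbf{Step 3:} \emph{The dither excites this direction.}
We claim that
\begin{equation}\label{eq:excite}
\|J_kM_k\ell\|\ge1/\sC.
\end{equation}
Indeed, $J_kA_k\ell=-(\gamma+s_k)\ell$, which proves the claim if $M_k=A_k$. Taking the inner product with $\ell$ gives $\|J_k\ell\|\|A_k\|\ge1$, which proves it if $M_k=-s_kI$. Define
\[
v:=\frac{J_kM_k\ell}{\|J_kM_k\ell\|},\qquad G:=\sqrt\alpha\sum_{i<m}q^{i+1}\ip v{\zeta^{k+i}}.
\]
Given $\cF_k$, the variable $G$ is a centered Gaussian with variance
\[
\varsigma=\alpha\sum_{i<m}q^{2i+2}=\frac{1-q^{2m}}{\gamma(2+\alpha\gamma)}\in\Bigl[\frac1{4\gamma},\frac12\Bigr].
\]
To compute $\E_k[G\ip\ell{e^{k+j}}]$, we distinguish three groups of terms in $G$.
\begin{itemize}[leftmargin=15pt]
\item The terms with $i>j$ contribute zero, by independence.
\item The sum of the terms with $i<j$ is $\cF_{k+j}$-measurable and has variance at most one. By Lemma~\ref{lem:err}, it contributes at most $\beta$ in absolute value.
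\item For $i=j$, Lemma~\ref{lem:err} and the bound $\|M_{k+j}J_{k+j}-M_kJ_k\|\le\sC(\|h^j\|+m\eta)$ show that the contribution is at least
\[
\sqrt\alpha\,q^{j+1}\bigl[\tau\|J_kM_k\ell\|-\beta-\sC(\sqrt{D_k}+m\eta)\bigr].
\]
\end{itemize}
Summing over $j$ and using \eqref{eq:excite}, $\varsigma\ge1/\sC$, and $2\sqrt{\alpha D_k}\le\alpha+D_k$, we find
\begin{equation}\label{eq:lower}
\E_k\Bigl[G\cdot\alpha\sum_{j<m}q^{j+1}\ip\ell{e^{k+j}}\Bigr]\ge\frac{\sqrt\alpha}\sC-\sC(D_k+\alpha+m\eta+\beta).
\end{equation}

\noindent\textbf{Step 4:} \emph{Comparison.}
Multiply the right-hand side of \eqref{eq:disc} by $G$ and apply $\E_k$. The term with $F_k$ vanishes, and the term with $h^m$ is at most $\sC/n$. For $t:=\sqrt{2\log n}$ we have $\E_k[|G|\mathbf 1_{|G|>t}]\le1/n$. Since $\|h^j\|\le2/\tau$, it follows that
\[
\E_k\bigl[|G|\,\|\varrho^j\|\bigr]\le\sC\bigl(tD_k+1/n+m\eta\bigr).
\]
Each of $\alpha$, $\beta$, $1/n$, and $m\eta$ is at most $\sC n^{-3/7}\log n$. Comparing with \eqref{eq:lower}, we conclude that
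\[
\mathbf 1_{\cU_k}\le\sC n^{2/7}\bigl(\sqrt{\log n}\,D_k+n^{-3/7}\log n\bigr).
\]
By \eqref{eq:sumD}, $\sum_{k<n}\Prob(\cU_k)\le m+\sC n^{6/7}\log^{5/2}n\le\sC n^{7/8}$.
\end{proof}

\subsection{Global guarantee}
To compare the output with a prescribed point $w\in\cC$, we start from a latent vector whose dithered proximal point has mean close to $w$.

\begin{definition}[Warm start]
Let $\theta:=K^{-16}$. We call $z^0$ a \emph{warm start at $w$} if $\|P_{s_0}(z^0)-w+\theta z^0\|\le\theta$.
\end{definition}

The vector in this definition is the gradient of the smooth, $\theta$-strongly convex function $\phi(z):=U_{s_0}(z)-\ip wz+\frac\theta2\|z\|^2$. Warm starts therefore exist. One dithered proximal step gives an unbiased estimate of $\nabla\phi$ with variance at most $K^2$. Thus ordinary stochastic gradient descent on $\phi$ finds a warm start with probability $1-\varepsilon$ in polynomially many steps, without access to $f$.

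\begin{lemma}\label{lem:warm}
A warm start at $w$ satisfies $\|z^0\|\le3K^{11}\le1/\tau$ and $\Psi_{s_0}(z^0)\le f(w)+\breve\vp(w)+K^{-2}$.
\end{lemma}

\begin{proof}
Since $w\in\cC$ and $K/s_0=K^6/2$, we have $U_{s_0}(z)-\ip wz\ge-\frac12(K^2+K^6)$ for all $z$, and $U_{s_0}(0)\le1+\frac12K^6$. The minimizer of $\phi$ therefore has norm at most $2K^3\theta^{-1/2}=2K^{11}$. By strong convexity, $z^0$ is within distance one of it. Consequently,
\[
\|P-w\|\le\theta(1+\|z^0\|)\le4K^{-5},\qquad \ip{z^0}{P-w}\le\theta\|z^0\|-\theta\|z^0\|^2\le\theta.
\]
Lemma~\ref{lem:Psi}(b) now gives
\[
\Psi_{s_0}(z^0)\le f(w)+\breve\vp(w)+4K^{-4}+s_0(\theta+4K^{-4}+2K^2)\le f(w)+\breve\vp(w)+K^{-2}.\qedhere
\]
\end{proof}

We can now state the main result.

\begin{theorem}[Global guarantee]\label{thm:main}
Let \textup{(H.1)--(H.2)} and \textup{(S.1)--(S.3)} hold, and let $x^n$ be the output of \ANSGD.
\begin{enumerate}[label=\textup{(\alph*)}]
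\item For every admissible $z^0$, $\ \E[\psi(x^n)]\le f(\E[x^0])+\E[\vp(x^0)]+\cR+\varepsilon$.
\item If $z^0$ is a warm start at $w\in\cC$, then $\ \E[\psi(x^n)]\le f(w)+\breve\vp(w)+\cR+\varepsilon$.
\item If $f$ is convex on $\cC$, then, for every admissible $z^0$,
\[
\E[\psi(x^n)]\le\min_{\cC}\,(f+\breve\vp)+\cR+\varepsilon\le\min\psi+\cR+\varepsilon.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
We comment on the scope of the theorem.
\begin{itemize}[leftmargin=15pt]
\item \emph{(Benchmark)} For nonconvex $f$, the comparison point $w$ is supplied by the user, for instance as a model trained in full precision. It need not be stationary.
\item \emph{(Hessians)} The proof uses stiffness only at the points $p^k$ visited by the method. The maximum over $\cC$ in Definition~\ref{def:price} turns this into an a priori bound.
\item \emph{(Complexity)} The polynomial has a high degree, and we have not tried to optimize it. The parameters in (S.3) are not recommendations for practice.
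\end{itemize}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1:} \emph{Accumulated variance.} Since $\nu$ is non-increasing and $s_0-\delta-\eta\ge0$, we have $\frac\eta2\sum_{k<n}\nu(s_k-\delta)\le\cR$. Lemma~\ref{lem:stable}, Proposition~\ref{prop:rare}, and $V_k\le K^2$ yield
\begin{equation}\label{eq:sumV}
\frac\eta2\sum_{k<n}\E[V_k]\le\cR+SK^{-6}+\sC n^{-1/8}=\cR+K^{-2}+\sC n^{-1/8}.
\end{equation}

\noindent\textbf{Step 2:} \emph{The last iterate.} By (H.2), $\E_n[f(x^n)]\le f(p^n)+\frac K2V_n$. As $s_n=S\ge K$, Lemma~\ref{lem:Psi}(a) gives
\[
\E_n[\psi(x^n)]\le\Psi_n+S\tau K^{3/2}\le H_n+K^{-14}.
\]
Let $k_0<n$ be any deterministic index. We sum \eqref{eq:descent} from $k_0$ to $n-1$ and use $n\alpha^2=n^{-1/7}$, \eqref{eq:HPsi}, and \eqref{eq:sumV}. For $c_0$ large enough, this gives
\begin{equation}\label{eq:master}
\E[\psi(x^n)]\le\E[\Psi_{k_0}]+\cR+4K^{-2}.
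\end{equation}
Since $5K^{-2}\le\varepsilon$, it suffices to bound $\E[\Psi_{k_0}]$ by the respective benchmark plus $K^{-2}$.

\medskip\noindent\textbf{Step 3:} \emph{The benchmarks.} For (a), take $k_0=0$ and use Lemma~\ref{lem:Psi}(a) with $\frac{s_0}2V_0\le K^{-3}$. For (b), take $k_0=0$ and use Lemma~\ref{lem:warm}.

For (c), \eqref{eq:sumF} provides an index $k_0\le n^{6/7}$ with $\E\|F_{k_0}\|^2\le\sC n^{-2/7}$. At this index, $s_{k_0}\le s_0+Sn^{-1/7}\le3\delta$. For $w\in\cC$, convexity gives $f(P)\le f(w)+\ip{\nabla f(P)}{P-w}$. Lemma~\ref{lem:Psi}(b) then shows
\[
\Psi_{k_0}\le f(w)+\breve\vp(w)+\ip{F_{k_0}}{p^{k_0}-w}+6K^{-3}.
\]
The expectation of the inner product is at most $\sC n^{-1/7}\le K^{-3}$, and $7K^{-3}\le K^{-2}$. The last inequality in (c) follows from $\breve\vp\le\vp$.
\end{proof}

\section{Identification}
The same estimates describe when the blocks become fixed. No nondegeneracy condition is needed.

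\begin{theorem}[Identification]\label{thm:ident}
Let \textup{(H.1)--(H.2)} and \textup{(S.1)--(S.3)} hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Outside a set of iterations whose expected fraction is at most $\sC n^{-1/8}$, the undecided blocks form an $(s_k-\delta)$-stiff set at $p^k$. In particular, their number is at most the number of eigenvalues of $\nabla^2f(p^k)$ that are at least $s_k-\delta$.
\item Suppose that distinct points of $X$ have distance at least $1/K$ and that $n\le e^{1/\tau}$. With probability at least $1-\varepsilon$, we have $x^k=x^n$ for all $3n/4\le k\le n$. On the same event, the iterates remain equal to $x^n$ forever if the run is continued without dither, with $s_k=S$, and with step sizes at most $1/S$.
\end{enumerate}
\end{theorem}

The conditions $\tau^{-c_0}\le n\le e^{1/\tau}$ are compatible for all sufficiently small $\tau$.

\begin{proof}
Part (a) follows from Lemma~\ref{lem:stable}, Proposition~\ref{prop:rare}, and the Courant--Fischer theorem.

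For (b), Proposition~\ref{prop:rare} and \eqref{eq:sumF} give a deterministic $k\in[n/2,3n/4]$ with
\[
\Prob(\cU_k)+\E\|F_k\|^2\le\sC n^{-1/8}\le\frac1{2K}.
\]
With probability at least $1-\frac1{2K}$, iteration $k$ is therefore stable and $\|F_k\|\le1$. Since $s_k\ge S/2$, no nonempty set is $(s_k-\delta)$-stiff. Hence $\cI_k=\emptyset$ and $V_k\le K^{-6}$, so some $\hat x\in X$ satisfies $\|\hat x-p^k\|\le K^{-3}$. Moreover, $\|z^k-p^k\|\le(1+K)/s_k\le3K^{-3}$. Thus $\|z^k-\hat x\|\le\frac1{8K}$.

The Gaussian tail bound $\Prob(\|\zeta\|>t)\le2d\,e^{-t^2/(2d)}$ gives $\Prob(\tau\|\zeta^j\|>\frac1{8K})\le2Ke^{-2/\tau}$. By a union bound, $\tau\|\zeta^j\|\le\frac1{8K}$ for all $k\le j\le n$ with probability at least $1-\frac1{2K}$.

On the intersection of these two events, we show by induction that $\|z^j-\hat x\|\le\frac1{8K}$ and $x^j=\hat x$ for $j\ge k$. If the first property holds, then $y:=z^j+\tau\zeta^j$ is within $\frac1{4K}$ of $\hat x$. Every other $x'\in X$ then satisfies
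\[
\frac{s_j}2\bigl(\|x'-y\|^2-\|\hat x-y\|^2\bigr)\ge\frac{K^4}4\cdot\frac1{2K^2}>2K\ge\vp(\hat x)-\vp(x').
\]
Hence $x^j=\hat x$, and
\[
z^{j+1}-\hat x=(1-\alpha s_j)(z^j-\hat x)-\alpha s_j\,(g^j/s_j),\qquad \|g^j/s_j\|\le2K^{-3}\le\tfrac1{8K}.
\]
This completes the induction. The same argument applies to the continued run.
\end{proof}

\section{Applications and optimality}

\subsection{Products of compact sets}
Let $\vp$ be the indicator of $X=X_1\times\dots\times X_B$. The sets $X_b$ may be grids, codebooks, or bounded sets of sparse vectors or low-rank matrices. Convex blocks are allowed and have $r_b=0$.

\begin{corollary}[Spectral Shapley--Folkman--Starr estimate]\label{cor:SF}
Let $f$ satisfy \textup{(H.2)} for some $K$, and let $r_b\le r$ for all $b$. For every $w\in\cC$,
\[
\min_{x\in X}f(x)\le f(w)+\frac{r^2}2\sum_{j=1}^B\sigma_j,
\]
and \ANSGD{} attains this bound up to $\varepsilon$ in expectation.
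\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main}(b) with averaged queries and use \eqref{eq:Rsigma}. For the displayed inequality, take exact gradients and let $\varepsilon\to0$. The price $\cR$ does not depend on $K$.
\end{proof}

Suppose that $f(x)=f_0(\sum_bT_bx_b)$, where $f_0$ is $L$-smooth on $\R^{d_0}$ and $\|T_b\|\le1$. Then $\sigma_j\le L$ for all $j$, and $\sigma_j=0$ for $j>d_0$. This recovers the classical gap $d_0Lr^2/2$; compare \cite{Bonnans}. Corollary~\ref{cor:SF} needs no such factorization. For example, if the Hessian has at most $d_0$ positive eigenvalues at each point, then only $d_0$ terms remain, even when the eigenvectors vary with the point.

\subsection{Quantization}
For a convex quadratic with Hessian $Q$ on a grid of spacing $\Delta$, independent unbiased rounding has worst-case cost $\frac{\Delta^2}8\tr Q$. The bound \eqref{eq:gridprice} is never larger, because $\sigma_j$ is at most the $j$th largest diagonal entry of $Q$. It is much smaller when the spectrum decays and the eigenvectors are spread out.

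\begin{corollary}\label{cor:incoherent}
Let $X$ be a product of finite subsets of $\R$ with gaps at most $\Delta$, and let $\Lambda_1\ge\dots\ge\Lambda_d\ge0$. Suppose that, at every $p\in\cC$, we have $\lambda_i(\nabla^2f(p))\le\Lambda_i$ for all $i$, and that $\nabla^2f(p)$ has an orthonormal eigenbasis with entries bounded by $\omega/\sqrt d$ in absolute value. Then
\[
\cR\le\frac{\omega^2\Delta^2}{4d}\sum_{i=1}^d(2i-1)\Lambda_i\le\frac{\omega^2\Delta^2}{4d}\Bigl(\sum_{i=1}^d\sqrt{\Lambda_i}\Bigr)^2.
\]
\end{corollary}

\begin{proof}
Fix $p$ and a set $\cI$ with $|\cI|=j$, and let $a_1,\dots,a_d$ be the ordered eigenbasis. The vectors supported on $\cI$ and orthogonal to all $a_i$ with $i\le j/2$ form a subspace of dimension at least $j/2$. On this subspace, the Hessian is dominated by $T:=\sum_{i>j/2}\Lambda_ia_ia_i^\top\succeq0$. Therefore
\[
\lambda_{\min}\bigl(\nabla^2f(p)_{\cI\cI}\bigr)\le\frac2j\tr(T_{\cI\cI})\le\frac{2\omega^2}d\sum_{i>j/2}\Lambda_i.
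\]
Summing over $j$ and using \eqref{eq:gridprice} proves the first bound. The second follows by expanding the square and using the monotonicity of $\Lambda_i$.
\end{proof}

If $\Lambda_i=i^{-a}$ with $a>2$, the price is $O(\omega^2\Delta^2/d)$, whereas the trace bound is of order $\Delta^2$. For quadratics, the last expression in the corollary is twice the incoherence bound for LDLQ in \cite{QuIP}. That bound concerns an unbounded grid and requires a factorization of $Q$. Corollary~\ref{cor:incoherent} holds on every finite grid, including the binary one, and it also covers nonconvex losses.

\begin{proposition}[Near-optimality for every Hessian]\label{prop:lower}
Let $X=\{0,\Delta,\dots,N\Delta\}^d$ with $N\ge1$, let $Q\succeq0$, and let $\sigma_j$ be computed from $Q$. Define the worst relaxation gap
\[
\Gamma(Q):=\sup\Bigl\{\min_Xf-\min_{\cC}f:\ f\text{ is quadratic with Hessian }Q\Bigr\}.
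\]
Then
\[
\Gamma(Q)\le\frac{\Delta^2}8\sum_{j=1}^d\sigma_j\le(1+\log d)\,\Gamma(Q).
\]
The first inequality is an equality if $Q$ is diagonal.
\end{proposition}

\begin{proof}
The first inequality is Corollary~\ref{cor:SF}. For the second, let $\cI$ attain $\sigma_j$, put $w:=\frac\Delta2\mathbf 1_{\cI}$, and consider
\[
f(x):=\tfrac12\ip{x-w}{Q(x-w)}+T\sum_{i\notin\cI}x_i,\qquad T>0.
\]
Its minimum over $\cC$ is zero. Let $x\in X$. If $x_i\ne0$ for some $i\notin\cI$, then $f(x)\ge T\Delta$. Otherwise, $x-w$ is supported on $\cI$ and each of these entries has modulus at least $\Delta/2$, so $f(x)\ge\frac{\Delta^2}8j\sigma_j$. For large $T$, we get $\frac{\Delta^2}8\sigma_j\le\Gamma(Q)/j$, and we sum over $j$. If $Q$ is diagonal, the choice $w=\frac\Delta2\mathbf 1$ gives the gap $\frac{\Delta^2}8\tr Q=\frac{\Delta^2}8\sum_j\sigma_j$.
\end{proof}

Thus no algorithm, whatever its running time, has a guarantee relative to the relaxation that depends only on $Q$ and improves on \eqref{eq:gridprice} by more than a factor $1+\log d$.

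\subsection{The scope of straight-through queries}
Rule (S.2)(a) covers the least-squares reconstruction problems used in quantization. It also covers general losses on fine grids in the following situation. Let $f$ have a Lipschitz Hessian near $w$, and let all sample gradients be uniformly Lipschitz and vanish at $w$, as in distillation from the model $w$. Let $X$ consist of the vertices of a grid cell of side $\Delta$ that contains $w$. For the rescaled loss $u\mapsto\Delta^{-2}f(w+\Delta u)$, the constant $K$ is independent of $\Delta$, and the Hessian varies by $O(\Delta)$. For all sufficiently small $\Delta$, straight-through queries therefore give
\[
\E[f(x^n)]\le f(w)+\Delta^2\Bigl(\frac18\sum_j\sigma_j+\varepsilon\Bigr).
\]
Some restriction on $f$ is necessary for this rule.

\begin{example}
Let $X=\{0,1\}^d$ and $f(x)=t-\pi^{-1}\sin(2\pi t)$ with $t=\ip{\mathbf 1}x$. The Hessian has rank at most one, $\sigma_1=4\pi$, and $\cR=\pi/2$. From a warm start at $w=0$, averaged queries give $\E[f(x^n)]\le\pi/2+\varepsilon$. However, $\nabla f=-\mathbf 1$ on $X$. With exact gradients at $y^k=x^k$, the method behaves exactly as it does on the linear function $-\ip{\mathbf 1}x$. Theorem~\ref{thm:main}(c), applied to that function, gives $\E[f(x^n)]=\E\ip{\mathbf 1}{x^n}\ge d-\varepsilon$.
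\end{example}

\subsection{Subset selection}
Let $\vp_b(t)=\kappa\mathbf 1_{t\ne0}$ on $[-R,R]$, and $\vp_b=+\infty$ elsewhere. Then $\breve\vp(x)=\frac\kappa R\|x\|_1$ on $\cC=[-R,R]^d$. Put $t_s:=\min\{R,\sqrt{2\kappa/s}\}$. The convex envelope of $\vp_b(t)+\frac s2t^2$ is affine on $[0,t_s]$ and on $[-t_s,0]$. It touches the function at $0$ and for $t_s\le|t|\le R$, where it is strictly convex. An efficient measure is therefore a point mass, or it is supported on $\{0,t_s\}$ or on $\{-t_s,0\}$. Hence $r_b(s)=t_s/2$.

Using \eqref{eq:Rsigma} and $\min\{1,1/t\}\le2/(1+t)$, Theorem~\ref{thm:main}(b) becomes
\[
\E\bigl[f(x^n)+\kappa\|x^n\|_0\bigr]\le f(w)+\frac\kappa R\|w\|_1+\frac\kappa2\sum_{j=1}^d\log\Bigl(1+\frac{R^2\sigma_j}{2\kappa}\Bigr)+\varepsilon.
\]
For least squares with Hessian $Q$, the method attains the optimal value of the box-constrained Lasso relaxation up to $\frac\kappa2\log\det(I+\frac{R^2}{2\kappa}Q)+\varepsilon$. This complements the rank-based gap estimates of \cite{Askari}.

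\section{Conclusion}
With an annealed proximal parameter and a dithered proximal step, the normal map-based stochastic gradient method has a global guarantee for block-separable nonconvex regularizers. Its last iterate loses only a spectral price relative to the convexified problem, and on uniform grids this price is optimal up to a logarithm for every convex quadratic. The proof also shows how the structure is selected: at most iterations, a set of blocks is undecided only if the loss is more curved on it than the current penalty.

Two questions remain open. Our analysis allows an arbitrarily small dither but not $\tau=0$, and it would be useful to know whether nondegenerate gradient noise can replace it. The best polynomial dependence on the dimension and the accuracy is also unknown.

\appendix
\section{Derivation of preparatory lemmas}\label{app}

\subsection{Proof of Lemma~\ref{lem:prox}}
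\emph{Part (a).} Since $x=\nabla u_s(z+\tau\zeta)$ almost surely, $P=\nabla U_s$. Gaussian integration by parts gives
\[
P=\tau^{-1}\E[u_s(z+\tau\zeta)\zeta],\qquad J=\tau^{-1}\E[x\zeta^\top]=\tau^{-2}\E[u_s(z+\tau\zeta)(\zeta\zeta^\top-I)].
\]
The function $U_s$ is convex and block separable, so $J$ is positive semidefinite and block diagonal. The bound $\|x\|\le K$ gives $\|J\|\le K/\tau$ and $\E\ip\zeta x\le K\sqrt d\le K^{3/2}$. Also, $\E\ip{\zeta_b}{x_b}=\tau\tr J_b\ge0$. Finally, $u_s(y)$ is $K$-Lipschitz in $y$ and $Ks_0^{-2}$-Lipschitz in $s$. The displayed formulas then give the Lipschitz bounds for $P$ and $J$.

\emph{Part (b).} We use the Maurey--Pisier rotation argument \cite{Pisier}. Let $h$ be the gradient of a smooth, Lipschitz, convex function with bounded Hessian, and let $\zeta,\zeta'$ be independent standard Gaussian vectors. For $\zeta_t:=\zeta\sin t+\zeta'\cos t$, the vectors $\zeta_t$ and $\dot\zeta_t$ are again independent and standard Gaussian. Integrating $\frac d{dt}h(\zeta_t)$ over $[0,\pi/2]$, we obtain
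\[
\E\|h(\zeta)-\E h\|\le\E\|h(\zeta)-h(\zeta')\|\le\frac\pi2\E\|\nabla h(\zeta)\|_F\le\frac\pi2\E\tr\nabla h(\zeta)=\frac\pi2\E\ip\zeta{h(\zeta)}.
\]
The third inequality uses $\nabla h\succeq0$. By mollification and dominated convergence, the inequality between the outer terms holds for the gradient of every Lipschitz convex function. We apply it to the map $\zeta_b\mapsto x_b$. Since $\|x_b-P_b\|\le2K$, we get $V_b\le\pi K\tau\tr J_b\le\pi K^2\tau\|J_b\|$.

\emph{Part (c).} Let $\mu$ be an $(s-\delta)$-efficient measure for $\vp_b$ with mean $P_b$. The point $x_b$ maximizes $s\ip{z_b+\tau\zeta_b}{\cdot}-\frac s2\|\cdot\|^2-\vp_b$. Comparing with the $\mu$-average of this function and taking expectations gives
\[
\E[\vp_b(x_b)]+\frac s2V_b\le\int\vp_b\,d\mu+\frac s2\Var(\mu)+s\tau\,\E\ip{\zeta_b}{x_b}.
\]
The law of $x_b$ also has mean $P_b$, so the efficiency of $\mu$ gives
\[
\int\vp_b\,d\mu+\frac{s-\delta}2\Var(\mu)\le\E[\vp_b(x_b)]+\frac{s-\delta}2V_b.
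\]
Adding the two inequalities and using $\Var(\mu)\le r_b(s-\delta)^2$ proves the claim. \qed

\subsection{Proof of Lemma~\ref{lem:err}}
We have $z^{k+1}=(1-\alpha s_k)z^k+\alpha s_k(x^k-g^k/s_k)$ and $\|x^k-g^k/s_k\|\le K+K^6/2\le1/\tau$. Hence $\|z^k\|\le1/\tau$ by induction.

The error is $e^k=g^k-\nabla f(p^k)-s_k(x^k-p^k)$, which is bounded by $\sC$. Write
\[
e^k=M_k(x^k-p^k)+\rho^k+\bigl(g^k-\nabla f(y^k)\bigr).
\]
Under (S.2)(a), $\rho^k=\nabla f(x^k)-\nabla f(p^k)-\nabla^2f(p^k)(x^k-p^k)$, so $\|\rho^k\|\le2Kn^{-1/2}$. Under (S.2)(b), $\rho^k=\nabla f(y^k)-\nabla f(p^k)$ and $\E_k\|y^k-p^k\|^2\le K^2/n$. In both cases, $\E_k\|\rho^k\|^2\le\beta^2$.

By (S.1), the last term in the decomposition has mean zero given $\cF_k$, $\zeta^k$, and $y^k$. The first term has conditional mean zero, and $\E_k[(x^k-p^k)(\zeta^k)^\top]=\tau J_k$ by Lemma~\ref{lem:prox}(a). Both remaining bounds now follow from the Cauchy--Schwarz inequality applied to $\rho^k$. \qed

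\subsection{Proof of Lemma~\ref{lem:Psi}}
\emph{Part (a).} The formula for $\Psi_s$ follows from
\[
sU_s(z)=s\ip zP+s\tau\,\E\ip\zeta x-\tfrac s2(\|P\|^2+V)-\E[\vp(x)].
\]
Differentiating the definition of $\Psi_s$ gives $\nabla\Psi_s=J\nabla f(P)+s(P+Jz-P-JP)=JF_s$.

\emph{Part (b).} Let $\mu$ have mean $w$ and satisfy $\int\vp\,d\mu=\breve\vp(w)$. Then
\[
sU_s(z)\ge s\ip zw-\frac s2\int\|x\|^2\,d\mu-\breve\vp(w).
\]
Substituting this into the definition of $\Psi_s$ and rearranging, we obtain
\[
\Psi_s(z)\le f(P)+\breve\vp(w)+s\ip{z-P}{P-w}+\frac s2\int\|x-P\|^2\,d\mu.
\]
The integral is at most $4K^2$.

\emph{Part (c).} Let $s':=s+\eta$ and $P':=P_{s'}(z)$. Use the maximizer $x$ for $s$ as a competitor in the definition of $u_{s'}$. Since $\E\ip\zeta x\ge0$,
\[
s'U_{s'}(z)\ge sU_s(z)+\eta\bigl(\ip zP-\tfrac12\|P\|^2-\tfrac12V\bigr).
\]
With $\chi(p):=f(p)+s'(\ip zp-\frac12\|p\|^2)$, it follows that
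\[
\Psi_{s'}(z)=\chi(P')-s'U_{s'}(z)\le\Psi_s(z)+\tfrac\eta2V+\chi(P')-\chi(P).
\]
We have $\nabla\chi(P)=F_s(z)+\eta(z-P)$, $\|\nabla^2\chi\|\le\sC$ on $\cC$, and $\|P'-P\|\le\sC\eta$. Therefore $\chi(P')-\chi(P)\le\sC\eta\|F_s(z)\|+\sC\eta^2$. \qed

\end{document}
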